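# A short proof of the Bagchi–Datta tightness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi and Datta determined which $(k+1)$-neighbourly triangulated $d$-manifolds with $k$-stellated vertex links are tight. We give a short proof of their full theorem, including the exceptional dimension $d=2k+1$. It uses exact sequences, Poincaré–Lefschetz duality and two elementary lemmas. The ratio of binomial coefficients in the exceptional case comes from the fact that a polynomial of degree at most $k$ has no term $x^{k+1}$. The same two lemmas give their lower bound theorem.

## 1. Introduction

Complexes are finite and contain the empty face. The *size* $|\sigma|$ of a face is its number of vertices. For a family of sets $X$ and a set $A$, put
$$X[A]=\{\sigma\in X:\sigma\subseteq A\},\qquad f_X(x)=\sum_{\sigma\in X}x^{|\sigma|}.$$
Homology has coefficients in an arbitrary fixed field $\mathbb F$. Throughout, $M$ is a complex with vertex set $V$, vertex links $L_v$ and Betti numbers $b_i$, and $n=|V|$.

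A connected complex $M$ is *$\mathbb F$-tight* if $H_i(M[A])\to H_i(M)$ is injective for all $i$ and all $A\subseteq V$. It is *$m$-neighbourly* if every set of at most $m$ vertices is a face. A closed connected $d$-manifold is *$\mathbb F$-orientable* if $b_d\neq0$.

A *bistellar move* on a $(d-1)$-sphere is given by disjoint nonempty sets $\alpha,\beta$ with $|\alpha|+|\beta|=d+1$. Before the move, the faces inside $\alpha\cup\beta$ are the subsets not containing $\beta$. After the move, they are the subsets not containing $\alpha$. Nothing else changes. A sphere is *$k$-stellated* if it arises from the boundary of a simplex by moves with $|\beta|\le k$. For $1\le k\le d$, let $\mathcal W_k(d)$ be the class of connected complexes whose vertex links are all $k$-stellated $(d-1)$-spheres. Its members are closed $d$-manifolds.

**Theorem 1** (Bagchi–Datta [1, Propositions 5.8 and 5.14], [2]). *Let $M\in\mathcal W_k(d)$ be $(k+1)$-neighbourly and $\mathbb F$-orientable.*

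*(a) If $d\ne 2k+1$, then $M$ is $\mathbb F$-tight.*

*(b) If $d=2k+1$, then $M$ is $\mathbb F$-tight if and only if*
$$b_k=\binom{n-k-3}{k+1}\Big/\binom{2k+3}{k+1}.$$

*(c) For $k\geq2$ the orientability hypothesis is automatic. For $k=1$ both hypotheses, neighbourliness and orientability, are necessary for $\mathbb F$-tightness.*

### Previous proofs

The case $d=2k$ is due to Kühnel [8]. The case $k=1$, $d\ge4$ is essentially due to Effenberger [7].

Bagchi and Datta introduce two weighted averages of Betti numbers, the $\sigma$- and $\mu$-vectors. They prove Morse inequalities, their equality cases and a duality for $\mu$. They then follow alternating sums of $\sigma$ through each bistellar move, by an induction with three cases and beta integrals [1, Proposition 5.3]. Identities for $g$-vectors carry the result from the links to $M$.

The shortest earlier proof of (a) that I know is Bagchi's [3], which applies more generally to stacked homology manifolds. It replaces the induction by a vanishing lemma for stacked balls, modelled on an argument of Murai and Nevo [10]. It still uses the theory of the $\mu$-vector, and it treats $d<2k$ and $d=2k$ separately. To reach $\mathcal W_k(d)$ it quotes results relating stellated and stacked complexes. It does not prove (b).

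The $\mu$-vector is developed further in [4]. Murai [9] studies the same averages through graded Betti numbers of Stanley–Reisner rings. See [6] for an overview.

### What is new

The contribution is the proof, which makes three simplifications.

1. Part (a) needs no averaging, Morse inequalities or face enumeration. One argument covers all $d\neq2k+1$.
2. In part (b), we compute each local Betti number in the ball bounded by the link. There it is, up to sign, an Euler characteristic. Its average is therefore a weighted count of faces, and no average has to be followed through the moves.
3. A degree argument evaluates that count (Lemma 3). It replaces the beta integrals, binomial summations and $g$-vector identities.

Several ideas are borrowed. Adding vertices one at a time and halving the range of degrees by duality are standard in the theory of tightness; see [8]. The ball in Lemma 2 and the idea of averaging over vertex orders come from [1, 2]. The use of property (B2) below for tightness comes from [3]. Everything needed from these sources is proved here.

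## 2. Standard facts

Reduced homology is computed from augmented chains, so $\tilde H_{-1}(\{\emptyset\})=\mathbb F$. The group $\tilde H_i$ depends only on the faces of size at most $i+2$. Comparison with a simplex then shows that an $m$-neighbourly complex with at least one vertex has $\tilde H_i=0$ for $i\le m-2$.

**Adding a vertex.** For $v\in V\setminus A$, the complex $M[A\cup v]$ is the union of $M[A]$ and the cone $v*L_v[A]$, which meet in $L_v[A]$. The Mayer–Vietoris sequence reads
$$\tilde H_i(L_v[A])\to\tilde H_i(M[A])\xrightarrow{\ \iota\ }\tilde H_i(M[A\cup v])\to\tilde H_{i-1}(L_v[A])\to\tilde H_{i-1}(M[A]).\tag{1}$$

For $i\ge0$, call $M$ *$i$-injective* if $H_i(M[A])\to H_i(M)$ is injective for every $A$. Reduced homology gives the same kernels. Thus $M$ is $i$-injective if and only if all the maps $\iota$ in degree $i$ are injective. A $d$-complex is always $d$-injective.

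**Duality.** *If a closed $\mathbb F$-orientable triangulated $d$-manifold $M$ is $i$-injective, where $0\le i\le d-1$, then it is $(d-1-i)$-injective.*

Indeed, the complement of $M[V\setminus A]$ in the space $M$ deformation retracts onto $M[A]$. So Poincaré–Lefschetz duality [5, §VI.8] identifies the two maps
$$H^i(M)\to H^i(M[V\setminus A])\qquad\text{and}\qquad H_{d-i}(M)\to H_{d-i}(M,M[A]).$$
The first is the transpose of an injection, so both are onto. By the exact sequence of the pair, $H_{d-1-i}(M[A])\to H_{d-1-i}(M)$ is injective.

## 3. Two lemmas

**Lemma 2.** *Let $L$ be a $k$-stellated $(d-1)$-sphere, with $d\ge2k$. There is a $d$-dimensional complex $B$ such that:*

- **(B1)** *$B$ and $L$ have the same faces of size at most $d-k$;*
- **(B2)** *$\tilde H_i(B[A])=0$ for all $i\ge k$ and all $A$;*
- **(B3)** *$(1+x)^{d+1-k}$ divides $f_B(x)$.*

*Proof.* Let $L^0,\dots,L^m=L$ be the successive spheres. Here $L^0$ is the boundary of a simplex $\alpha_0$, and $L^t$ arises from $L^{t-1}$ by the move $(\alpha_t,\beta_t)$. Put $\beta_0=\emptyset$. Let $B^t$ consist of all subsets of the sets $\alpha_s\cup\beta_s$ with $0\le s\le t$. Then $B^{-1}$ has no faces, and $L^t\subseteq B^t$. Put $B=B^m$.

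Call a set *small* if its size is at most $d-k$. Every $\beta_t$ is small, and no small set contains any $\alpha_t$. So a small subset of $\alpha_s\cup\beta_s$ is a face of $L^s$ and is never deleted. Hence $B^t$ and $L^t$ have the same small faces, which gives (B1).

In particular, for $t\ge1$ we have $\beta_t\notin B^{t-1}$. The subsets of $\alpha_t\cup\beta_t$ not containing $\beta_t$ lie in $L^{t-1}\subseteq B^{t-1}$. Therefore, for all $t\geq 0$,
$$B^t\setminus B^{t-1}=\{\beta_t\cup\gamma:\gamma\subseteq\alpha_t\}.\tag{2}$$
So $f_B=\sum_t x^{|\beta_t|}(1+x)^{d+1-|\beta_t|}$, which gives (B3).

Consider the quotient of the augmented chain complex of $B^t[A]$ by that of $B^{t-1}[A]$. By (2), it is zero if $\beta_t\not\subseteq A$. Otherwise it is a shifted copy of the augmented chain complex of the simplex $\alpha_t\cap A$. Thus:

> $(*)$ The quotient is acyclic unless $A\cap(\alpha_t\cup\beta_t)=\beta_t$. In that case it is a single copy of $\mathbb F$ in degree $|\beta_t|-1$.

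Since $|\beta_t|-1<k$, (B2) follows from the long exact sequences. ∎

For a $d$-complex $M$ and $0\le l\le d$, let $g_{l+1}$ be the coefficient of $x^{l+1}$ in the power series $f_M(x)/(1+x)^{d+2-l}$. If $M$ is $(l+1)$-neighbourly, then $f_M\equiv(1+x)^n \pmod{x^{l+2}}$, and so
$$g_{l+1}=\binom{n+l-d-2}{l+1}.\tag{3}$$

From now on, order $V$ uniformly at random, and let $A_v$ be the set of vertices preceding $v$.

**Lemma 3.** *Let $0\le l\le d$. For each $v\in V$, let $X_v$ be a family of subsets of $V\setminus v$, each of size at most $d+1$. Suppose that $X_v$ and $L_v$ have the same members of size at most $l$, and that $(1+x)^{d+1-l}$ divides $f_{X_v}$. Then*
$$\mathbb E\sum_v\ \sum_{\sigma\in X_v[A_v]}(-1)^{|\sigma|}=1+(-1)^l\,g_{l+1}\Big/\binom{d+2}{l+1}.$$

*Proof.* We have $\sigma\subseteq A_v$ exactly when $v$ comes last in $\sigma\cup v$. This has probability $1/(|\sigma|+1)$. So the expectation is $1-Q(-1)$, where
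$$Q(x)=1+\sum_v\sum_{\sigma\in X_v}\frac{x^{|\sigma|+1}}{|\sigma|+1}.$$
A nonempty face $\tau$ of $M$ can be written as $\sigma\cup v$, with $\sigma\in L_v$, in $|\tau|$ ways. Hence $Q\equiv f_M\pmod{x^{l+2}}$.

The derivative $Q'=\sum_v f_{X_v}$ is divisible by $(1+x)^{d+1-l}$, and $\deg Q\le d+2$. Therefore
$$\frac{Q(x)-Q(-1)}{(1+x)^{d+2-l}}$$
is a polynomial of degree at most $l$. Its coefficient of $x^{l+1}$ vanishes, which says that
$$g_{l+1}-Q(-1)\,(-1)^{l+1}\binom{d+2}{l+1}=0.$$
Solving for $Q(-1)$ gives the claim. ∎

## 4. Proof of Theorem 1

When $d\ge2k$, let $B_v$ be the complex that Lemma 2 gives for $L_v$. By (B1) and (B2),
$$\tilde H_i(L_v[A])=\tilde H_i(B_v[A])=0\qquad\text{for }k\le i\le d-k-2.\tag{4}$$
For $d<2k$ this range is empty, so (4) may be used for every $d$.

**(a)** By duality, $M$ is tight if and only if it is $i$-injective whenever $0\le 2i\le d-1$. It is $i$-injective for $i<k$, because neighbourliness gives $\tilde H_i(M[A])=0$. It is $i$-injective for $k\le i\le d-k-2$, by (1) and (4).

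Any remaining $i$ satisfies $i\ge k$, $i\ge d-k-1$ and $2i\le d-1$. These inequalities force $i=k$ and $d=2k+1$. This proves (a).

**(b)** Let $d=2k+1$. We have just seen that $M$ is tight if and only if it is $k$-injective. For each vertex $v$ other than the first in the order, put
$$c_v=\dim\tilde H_{k-1}(L_v[A_v]),\qquad \kappa_v=\dim\ker\big(H_k(M[A_v])\to H_k(M[A_v\cup v])\big).$$
In (1) with $i=k$ and $A=A_v$, the last term is zero by neighbourliness. So adding $v$ changes the $k$-th Betti number by $c_v-\kappa_v$, and
$$b_k=\sum c_v-\sum\kappa_v .$$

By (B1), the complexes $B_v[A_v]$ and $L_v[A_v]$ have the same faces of size at most $k+1$. So $B_v[A_v]$ is $k$-neighbourly on the nonempty set $A_v$, and its $\tilde H_{k-1}$ has dimension $c_v$. By neighbourliness and (B2), it has no other reduced homology. The Euler–Poincaré formula gives
$$\sum_{\sigma\in B_v[A_v]}(-1)^{|\sigma|}=(-1)^kc_v.$$
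For the first vertex, the sum on the left is $1$. Lemma 3, with $l=k$ and $X_v=B_v$, now gives $\mathbb E\sum c_v=g_{k+1}/\binom{2k+3}{k+1}$. Using (3), we obtain
$$\binom{n-k-3}{k+1}\Big/\binom{2k+3}{k+1}-b_k=\mathbb E\sum\kappa_v .$$
Every pair $(A,v)$ with $v\notin A$ occurs as $(A_v,v)$ for some order. So the right side is zero if and only if $M$ is $k$-injective. This proves (b).

**(c)** If $k\ge2$, then $M$ has the $2$-skeleton of a simplex. It is therefore simply connected, and hence orientable.

Now suppose that $M\in\mathcal W_1(d)$ is $\mathbb F$-tight. Two nonadjacent vertices would violate $0$-injectivity, so $M$ is $2$-neighbourly. The Mayer–Vietoris sequence for $A=V\setminus v$ contains
$$H_d(M)\to\tilde H_{d-1}(L_v)\to\tilde H_{d-1}(M[A])\to\tilde H_{d-1}(M).$$
The last map is injective, so the first is onto $\tilde H_{d-1}(L_v)=\mathbb F$. Thus $M$ is $\mathbb F$-orientable. ∎

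## 5. The lower bound theorem

The same lemmas prove the other main result of [1]. Expanding the power series that defines $g_{l+1}$ gives
$$g_{l+1}=\sum_{j=0}^{l+1}(-1)^{l+1-j}\binom{d+2-j}{l+1-j}f_{j-1},$$
where $f_{j-1}$ counts the faces of size $j$. So $g_{l+1}$ is the usual $g$-number.

**Theorem 4.** *Let $M\in\mathcal W_k(d)$ with $d\ge2k$. For $1\le l\le d-k-1$,*
$$g_{l+1}\ge\binom{d+2}{l+1}\sum_{i=1}^l(-1)^{l-i}b_i.$$
*If $d\ge2k+2$, then equality holds for $k\le l\le d-k-1$, and $b_i=0$ for $k+1\le i\le d-k-1$.*

This is [1, Proposition 5.5] without its hypothesis of $2$-neighbourliness. Bagchi [4] showed how to remove that hypothesis by modifying the $\mu$-vector.

*Proof.* For a finite-dimensional chain complex $C$, put $e_l(C)=\sum_{i\le l}(-1)^{l-i}\dim H_i(C)$. For a subcomplex $C'\subseteq C$, truncating the long exact sequence gives
$$e_l(C)=e_l(C')+e_l(C/C')-\dim\ker\big(H_l(C')\to H_l(C)\big).\tag{5}$$
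For a simplicial complex, write $e_l$ when using ordinary chains and $\tilde e_l$ when using augmented chains.

Let $X_v\subseteq B_v$ be the union of those families (2) for which $|\beta_t|\le l$. It contains every face of $B_v$ of size at most $l$, and $(1+x)^{d+1-l}$ divides $f_{X_v}$. So Lemma 3 applies to the families $X_v$. For every order of $V$,
$$e_l(M)\le\sum_v\tilde e_{l-1}(L_v[A_v])=\sum_v\tilde e_{l-1}(B_v[A_v])\le(-1)^l\sum_v\sum_{\sigma\in X_v[A_v]}(-1)^{|\sigma|}.\tag{6}$$
The three steps are justified as follows.

- The first is (5), applied once for each vertex. The relative chain complex of $(M[A_v\cup v],M[A_v])$ is the augmented chain complex of $L_v[A_v]$, shifted up by one.
- The second is (B1), since $l+1\le d-k$.
- The third is (5) in degree $l-1$, applied to the filtration $B_v^t[A_v]$. By $(*)$, step $t$ contributes $(-1)^{l-|\beta_t|}$ if $|\beta_t|\le l$ and $A_v\cap(\alpha_t\cup\beta_t)=\beta_t$, and contributes $0$ otherwise. By (2), this is also its contribution to the last sum in (6).

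Taking expectations gives $e_l(M)\le(-1)^l+g_{l+1}/\binom{d+2}{l+1}$. Since $b_0=1$, this is the stated inequality.

Now let $d\ge2k+2$. By (1) and (4), $M$ is $k$-injective. By (1), (4) and induction on $|A|$, we also have $H_i(M[A])=0$ for $k+1\le i\le d-k-1$. Taking $A=V$ gives the vanishing of $b_i$.

For $k\le l\le d-k-1$, the complex $M$ is therefore $l$-injective, so the first inequality in (6) is an equality. The last one is an equality too. Indeed, the quotients in $(*)$ have no homology in degree $l\geq k$, so the kernels in degree $l-1$ vanish. ∎

## 6. Stacked links

The proof of Theorem 1 uses the moves only through (B1)–(B3). It therefore also works when each link $L$ is *$k$-stacked*, meaning that $L$ is the boundary of a triangulated $d$-ball $B$ satisfying (B1). Part (a) in this generality is due to Bagchi [3]; compare also [9]. It remains to check (B2) and (B3) for such a ball.

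For (B2) we repeat the argument of [3, 10]. Let $S=B\cup(w*L)$, a $d$-sphere with one new vertex $w$. Let $A$ and $A'$ partition the vertices of $B$. Alexander duality gives
$$\dim\tilde H_i(B[A])=\dim\tilde H_{d-1-i}(S[A'\cup w]).$$
For $i\ge k$, a $(d-1-i)$-cycle of $S[A'\cup w]$ uses only faces of size at most $d-k$. By (B1) it lies in the cone $w*L[A']$, where it bounds.

For (B3), substitute $x=(1+x)-1$ to get
$$f_B(x)=\sum_{\tau\in B}(1+x)^{|\tau|}\sum_{\tau\subseteq\sigma\in B}(-1)^{|\sigma|-|\tau|}.$$
If $|\tau|\le d-k$, then $\tau$ is empty or is a boundary face. Its link in $B$ is then acyclic, so the inner sum vanishes. Hence $(1+x)^{d+1-k}$ divides $f_B$.

## References

1. B. Bagchi and B. Datta, *On stellated spheres, shellable balls, lower bounds and a combinatorial criterion for tightness*, arXiv:1102.0856, version of January 2012.
2. B. Bagchi and B. Datta, *On stellated spheres and a tightness criterion for combinatorial manifolds*, European J. Combin. 36 (2014), 294–313.
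3. B. Bagchi, *A tightness criterion for homology manifolds with or without boundary*, European J. Combin. 46 (2015), 10–15. Our description follows arXiv:1406.4299.
4. B. Bagchi, *The mu vector, Morse inequalities and a generalized lower bound theorem for locally tame combinatorial manifolds*, arXiv:1405.5675.
5. G. E. Bredon, *Topology and Geometry*, Graduate Texts in Mathematics 139, Springer, 1993.
6. G. Codenotti, F. Santos and J. Spreer, *Average Betti numbers of induced subcomplexes in triangulations of manifolds*, Electron. J. Combin. 27 (2020); arXiv:1808.04220.
7. F. Effenberger, *Stacked polytopes and tight triangulations of manifolds*, J. Combin. Theory Ser. A 118 (2011), 1843–1862.
8. W. Kühnel, *Tight Polyhedral Submanifolds and Tight Triangulations*, Lecture Notes in Mathematics 1612, Springer, 1995.
9. S. Murai, *Tight combinatorial manifolds and graded Betti numbers*, Collect. Math. 66 (2015), 367–386.
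10. S. Murai and E. Nevo, *On the generalized lower bound conjecture for polytopes and spheres*, Acta Math. 210 (2013), 185–202.
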